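\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal D}
\newcommand{\ord}{\operatorname{ord}}

\title[Expansions in two integer bases and the box principle]
{On expansions in two integer bases and the box principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bugeaud and Kim proved that no irrational number has quasi-Sturmian
expansions in two multiplicatively independent bases. We give a short proof,
in which the box principle and an identity between three determinants replace
the study of repetitions in words and of continued fractions. A variant, which
uses Ridout's theorem in place of the $S$-unit theorem, gives a stronger bound.

\medskip\noindent{\sc R\'esum\'e.}
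Bugeaud et Kim ont montr\'e qu'aucun irrationnel n'a de d\'eveloppements
quasi-sturmiens dans deux bases multiplicativement ind\'ependantes. Nous en
donnons une preuve courte, fond\'ee sur le principe des tiroirs et une
identit\'e entre trois d\'eterminants. Une variante, o\`u le th\'eor\`eme de
Ridout remplace celui des $S$-unit\'es, fournit une minoration plus forte.
\end{abstract}

\maketitle

\section{Introduction}

Fix an irrational real number $\xi$ and an integer $b\ge2$, and let
$a_1,a_2,\ldots$ be the digits in base $b$ of the fractional part $\{\xi\}$.
Thus
$$
\{b^j\xi\}=\sum_{k\ge1}\frac{a_{j+k}}{b^k},\qquad j\ge0 .
$$
For $n\ge1$, the \emph{block complexity} $p(n,\xi,b)$ counts the different
words among $a_{j+1}\ldots a_{j+n}$, $j\ge0$. Morse and Hedlund \cite{MoHe}
showed that $p(n,\xi,b)-n$ is positive and non-decreasing. The expansions of
lowest complexity are therefore the following ones.

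\begin{definition}
The $b$-ary expansion of $\xi$ is \emph{quasi-Sturmian} if $p(n,\xi,b)-n$ is
bounded, and \emph{Sturmian} if this difference is always equal to $1$.
\end{definition}

Two integers $r,s\ge2$ are \emph{multiplicatively independent} if the numbers
$r^xs^y$, with $(x,y)\in\mathbb Z^2$, are pairwise distinct. An irrational
number is not expected to look simple in two such bases. A conjecture of
Furstenberg \cite{Fu} implies that at least one of $p(n,\xi,r)$ and
$p(n,\xi,s)$ grows exponentially; see \cite{BBL,Ho} for recent work around
this conjecture. Bugeaud \cite{Bu12} showed that the two expansions cannot
both have very few non-zero digits. For the block complexity, Bugeaud and Kim
\cite[Theorem~1.3]{BuKim17} obtained the following result.

\begin{theorem}[Bugeaud and Kim]\label{main}
If $\xi$ is irrational and the integers $r,s\ge2$ are multiplicatively
independent, then
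$$
\lim_{n\to+\infty}\bigl(p(n,\xi,r)+p(n,\xi,s)-2n\bigr)=+\infty .
$$
\end{theorem}

Their proof has three steps. First, by the study of repetitions in
\cite{BuKim19}, a number with a quasi-Sturmian expansion has infinitely many
exceptionally good rational approximations. Second, an analysis of return
times, special factors and continued fractions shows that the denominators of
all such approximations have the form $b^u-b^v$, up to a bounded factor.
Third, comparing the two bases gives an equation to which the $S$-unit theorem
applies.

The aim of this note is to dispense with the first two steps. They serve to
make an approximation coming from base $r$ \emph{equal} to one coming from
base $s$, and this is more than is needed. We take two approximations from
base $r$ and one from base $s$, all supplied by the box principle. Three
vectors of $\mathbb Z^2$ are always linearly dependent, and here the
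coefficients of the relation are bounded. The idea of concluding with the
$S$-unit theorem is that of \cite{BuKim17}, although our equation has six
terms instead of four. That theorem is the only result quoted without proof on
the way to Theorem~\ref{main}.

The $S$-unit theorem depends on the Subspace Theorem. With a little more work,
Ridout's theorem on approximation by rationals can be used instead, and the
conclusion becomes stronger. We have not found the next statement in the
literature.

\begin{theorem}\label{linear}
For multiplicatively independent integers $r,s\ge2$, there is $\delta>0$ such
that, for all irrational $\xi$,
$$
\limsup_{n\to+\infty}\frac{p(n,\xi,r)+p(n,\xi,s)}{n}\ge2+\delta .
$$
\end{theorem}

Section~2 recalls three standard facts, and Section~3 contains the proof of
Theorem~\ref{main}. Section~4, which is not needed for that proof, deals with
Theorem~\ref{linear}.

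\section{Auxiliary results}

In the two lemmas, $\xi$ is irrational and $b\ge2$ is an integer. The first is
the result of Morse and Hedlund mentioned above.

\begin{lemma}\label{mono}
The sequence $(p(n,\xi,b)-n)_{n\ge1}$ is positive and non-decreasing.
\end{lemma}

\begin{proof}
At least two digits occur, and every block extends to the right. If
$p(n+1,\xi,b)=p(n,\xi,b)$, then each block of length $n$ determines the next
digit, so the expansion is ultimately periodic and $\xi$ is rational.
\end{proof}

The second is the usual way to pass from complexity to rational approximation;
compare \cite{AdBu} and \cite[Lemma~2.1\,(1)]{BuKim17}. Put
$$
\cD_b=\{b^u-b^v:\ u,v\in\mathbb Z,\ u>v\ge0\}.
$$

\begin{lemma}\label{box}
Let $Q\ge1$ be real and define the integer $n$ by $b^{n-1}\le Q<b^n$. There
are $m\in\mathbb Z$ and $q\in\cD_b$ such that
$$
q\le b^{p(n,\xi,b)}\quad\text{and}\quad|q\xi-m|<1/Q .
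$$
\end{lemma}

\begin{proof}
Two of the numbers $\{b^j\xi\}$, $0\le j\le p(n,\xi,b)$, have the same first
$n$ digits. If their indices are $u>v$, then
$|\{b^u\xi\}-\{b^v\xi\}|\le b^{-n}<1/Q$. Take $q=b^u-b^v$ and
$m=\lfloor b^u\xi\rfloor-\lfloor b^v\xi\rfloor$.
\end{proof}

Finally, we state the $S$-unit theorem, due to Evertse and to van der Poorten
and Schlickewei; see \cite[Theorem~1.1]{ESS}.

\begin{theorem}\label{unit}
Let $\Gamma$ be a finitely generated subgroup of $\mathbb Q^*$ and let
$c_1,\ldots,c_t\in\mathbb Q^*$. The equation $c_1z_1+\cdots+c_tz_t=1$ has only
finitely many solutions in $\Gamma^t$ for which no non-empty subsum of the
left-hand side vanishes.
\end{theorem}

\section{A relation between three rational approximations}

The following statement takes the place of \cite[Theorem~3.1]{BuKim17}.

\begin{theorem}\label{relation}
Let $r,s\ge2$ be integers, and let $\xi$ be an irrational number with
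quasi-Sturmian expansions in both bases. There are integers $A_1,A_2,A_3$,
with $A_3\ne0$, such that the equation
\begin{equation}\label{rel}
A_1q_1+A_2q_2+A_3q_3=0,\qquad q_1,q_2\in\cD_r,\quad q_3\in\cD_s,
\end{equation}
has solutions with $q_3$ arbitrarily large.
\end{theorem}

\begin{proof}
Let $C$ be such that $p(n,\xi,b)\le n+C$ for $n\ge1$ and $b\in\{r,s\}$, and
put $K=\max\{r,s\}^{C+1}$. For each $b\in\{r,s\}$ and each integer $Q\ge1$,
Lemma~\ref{box} allows us to fix a pair $(m,q)\in\mathbb Z\times\cD_b$ with
$$
q\le KQ\quad\text{and}\quad|q\xi-m|<1/Q .
$$
Let $(m_1,q_1)$, $(m_2,q_2)$, $(m_3,q_3)$ be the pairs fixed for $(r,Q)$,
$(r,Q+1)$, $(s,Q)$, respectively. The integers
\begin{equation}\label{coef}
A_1=m_2q_3-m_3q_2,\quad A_2=m_3q_1-m_1q_3,\quad A_3=m_1q_2-m_2q_1
\end{equation}
satisfy \eqref{rel} identically. They are at most $4K$ in absolute value,
because $q_1,q_2,q_3\le2KQ$ and
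\begin{equation}\label{det}
|m_iq_j-m_jq_i|\le q_i\,|q_j\xi-m_j|+q_j\,|q_i\xi-m_i|\le\frac{q_i+q_j}{Q}.
\end{equation}

Let $Q$ tend to infinity. The fractions $m/q$ fixed for $(r,Q)$ converge to
the irrational number $\xi$, so their sequence is not ultimately constant.
This means that $A_3\ne0$ for infinitely many $Q$, and infinitely many of
these $Q$ give the same triple $(A_1,A_2,A_3)$. Moreover, $q_3$ tends to
infinity, since $|q_3\xi-m_3|$ tends to $0$ and $\xi$ is irrational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If the conclusion fails, then both expansions are quasi-Sturmian, by
Lemma~\ref{mono}. Theorem~\ref{relation} gives fixed integers $A_1,A_2$ and
$A_3\ne0$ such that
$$
A_1r^{u_1}-A_1r^{v_1}+A_2r^{u_2}-A_2r^{v_2}+A_3s^{u}-A_3s^{v}=0
$$
has solutions in non-negative integers with $u>v$ and $u$ arbitrarily large.

For each solution, choose a vanishing subsum $\Sigma$ that contains the term
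$A_3s^u$ and has as few terms as possible. No proper non-empty subsum of
$\Sigma$ vanishes, since otherwise that subsum or its complement in $\Sigma$
would be a shorter choice. As neither $A_3s^u$ nor $A_3s^u-A_3s^v$ is zero,
$\Sigma$ contains one of the first four terms, say $\pm A_ir^x$.

Divide the equality $\Sigma=0$ by $-A_3s^u$. We obtain a solution, without
vanishing subsum, of one of finitely many equations of the type considered in
Theorem~\ref{unit}, with $\Gamma$ generated by $r$ and $s$. One of its
coordinates is $r^xs^{-u}$, which therefore lies in a fixed finite set. By
multiplicative independence, $r^xs^{-u}$ determines $u$. Hence $u$ is bounded,
a contradiction.
\end{proof}

\section{A refinement by means of Ridout's theorem}

Theorem~\ref{linear} and Lemma~\ref{mono} imply Theorem~\ref{main}, so this
section also gives a proof of the latter without the Subspace Theorem. We need
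Ridout's theorem \cite{Ri} only for approximations to the number $1$.

\begin{theorem}[Ridout]\label{ridout}
Let $S$ be a finite set of primes, $0<\mu\le1$ and $\kappa>2\mu$. There are
only finitely many quadruples $(A,B,g,h)$ of positive integers such that $g$
and $h$ are coprime, all prime factors of $gh$ lie in $S$, and
$$
A\le(Ag)^\mu,\qquad B\le(Bh)^\mu,\qquad
0<\Bigl|1-\frac{Ag}{Bh}\Bigr|<(Bh)^{-\kappa}.
$$
\end{theorem}

To apply it to \eqref{rel}, we group together the terms of comparable size.
This is in the spirit of the work of Senge and Straus \cite{SeSt} on integers
with few non-zero digits in two bases.

\begin{proof}[Proof of Theorem~\ref{linear}]
Suppose that no $\delta$ is suitable. Let $k\ge1$ be an integer and put
$\varepsilon=1/k$. By our assumption and Lemma~\ref{mono}, there is an
irrational $\xi$, depending on $k$, with
$p(n,\xi,b)\le(1+\varepsilon/2)n$ for $b\in\{r,s\}$ and all large $n$. For
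large $X$, Lemma~\ref{box} attaches to $(b,X)$ a pair
$(m,q)\in\mathbb Z\times\cD_b$ with $q\le(bX)^{1+\varepsilon/2}$ and
$|q\xi-m|<1/X$.

Let $(m_i,q_i)$, $i=1,2,3$, be the pairs attached to $(r,Q)$, $(r,Q+1)$,
$(s,2Q^{1+\varepsilon})$, and define $A_1,A_2,A_3$ by \eqref{coef}. As in
Section~3, we have $A_3\ne0$ for infinitely many integers $Q$. Choose one of
them, $Q=Q_k\ge k$, so large that $q_1,q_2\le Q^{1+\varepsilon}$ and
$q_3\le Q^{1+3\varepsilon}$. Then $|A_i|\le2Q^{3\varepsilon}$ for $i=1,2,3$,
by \eqref{det}. The fraction $m_3/q_3$ differs from at least one of $m_1/q_1$
and $m_2/q_2$, so the first inequality in \eqref{det} gives $1\le1/2+q_3/Q$.
After changing the signs of all the $A_i$ if necessary, we thus have
\begin{equation}\label{large}
-A_1q_1-A_2q_2=A_3q_3\ge Q/2 .
\end{equation}

Now let $k$ tend to infinity, so that $|A_i|\le Q^{o(1)}$. Since
$b^u\le2(b^u-b^v)$ for $u>v$, the six powers of $r$ and $s$ that make up
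$q_1,q_2,q_3$ lie between $1$ and $Q^{1+o(1)}$. Along a subsequence, each of
them equals $Q^{\theta+o(1)}$ for its own constant $\theta\in[0,1]$. The terms
of \eqref{large} with $\theta<1$ are $O(Q^{1-\eta})$ for some fixed
$\eta\in(0,1)$. By the lower bound in \eqref{large}, both bases must therefore
contribute a power with $\theta=1$. Let $r^x$ and $s^y$ be the smallest such
powers. Factoring them out of the terms with $\theta=1$, we get
$$
Ar^x+O(Q^{1-\eta})=Bs^y+O(Q^{1-\eta})\ge Q/2,
$$
where $A$ and $B$ are integers with $1\le A,B\le Q^{o(1)}$ for large $k$.

We claim that $Ar^x\ne Bs^y$ for large $k$. By multiplicative independence,
there are primes $\ell,\ell'$ with
$\ord_\ell(r)\ord_{\ell'}(s)\ne\ord_{\ell'}(r)\ord_\ell(s)$. If $Ar^x=Bs^y$,
comparing the exponents of $\ell$ and $\ell'$ gives an invertible linear
system for $(x,y)$, whence $y=O(\log(AB))=o(\log Q)$. This is incompatible
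with $s^y=Q^{1+o(1)}$, and the claim follows.

Writing $r^x/s^y=g/h$ in lowest terms, we deduce that
$$
\frac1{Bh}\le\Bigl|1-\frac{Ag}{Bh}\Bigr|=O(Q^{-\eta}).
$$
In particular, $Q^\eta\ll Bh\le Q^{1+o(1)}$ and $Ag\sim Bh$. For all large $k$
in the subsequence, $(A,B,g,h)$ therefore satisfies the conditions of
Theorem~\ref{ridout}, with $\mu=\eta/5$, $\kappa=\eta/2$ and $S$ the set of
prime factors of $rs$. Since $Bh$ tends to infinity, this is a contradiction.
\end{proof}

\end{document}
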